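\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
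\newcommand{\gap}{\mathrm{gap}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\uf}{\underline f}

\title{\textbf{\Large Second-Best Incentive Design:\\ Global Optimality with Few Instruments,\\ the Price of Anarchy with Many}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator can seldom price every activity of the agents it regulates. Choosing the best of the available incentives is a nonconvex bilevel program, and existing design-and-play methods reach its global optimum by assuming the nonconvexity away. We determine the complexity of this second-best problem in nonatomic congestion games with $d$ incentive parameters. For polynomial latencies, a designer who observes only the total delay of learning agents can come within a factor $1+\epsilon$ of the global optimum, without convexity of its objective, uniqueness of equilibria, or any derivative of the game. On explicitly given games of size $N$, the method runs in time $(N/\epsilon)^{O(d)}$. The exponent is optimal: under the exponential time hypothesis, no algorithm running in time $N^{o(d)}$ can guarantee any improvement over charging nothing. For classical link tolls with $d$ unrestricted, we show that the approximation threshold equals the price of anarchy, for every class of latencies that contains the constants. This holds even with a single origin-destination pair, with subsidies, and for approximate equilibria.
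\end{abstract}

\section{Introduction}

Self-interested agents overuse shared resources, and the oldest remedy is to charge them for the harm they cause \citep{pigou}. When every resource can be priced, the remedy is complete: marginal-cost tolls turn the social optimum of a road network into an equilibrium \citep{beckmann}. Regulators rarely have that power. A city may toll a few bridges, set one fee for entering its center, or charge a rate per kilometer in each of several zones. It must then look for the \emph{second-best} policy, the best one that its instruments can produce \citep{verhoef}.

This paper asks when that policy can be found. The task is a mathematical program with equilibrium constraints (MPEC) \citep{luo,lawphongpanich}. At the upper level, a designer sets incentives to minimize a social cost. At the lower level, the agents settle into an equilibrium of the resulting game.

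\citet{liu} showed that the two levels can be run together, with designer and agents each taking one step per round. Their global convergence theorem requires that the equilibrium be strongly stable, that the designer know the Jacobians of the game, and that the social cost at equilibrium be strongly convex in the incentives. The last requirement is the decisive one. Second-best congestion pricing, which is one of their two test problems, is nonconvex even on parallel links \citep{harks}.

Little is known once convexity is dropped. Exact optimization is NP-hard with two origin-destination pairs \citep{hoefer}, but this leaves room for excellent approximations. For an arbitrary set of tollable links, the only polynomial-time guarantee we know is that of charging nothing, whose ratio is the price of anarchy.

\textbf{Contribution.} We address the following question: \textit{without assuming convexity, how much work does it take to find a globally good incentive?} For nonatomic congestion games, the answer is governed by the number $d$ of incentive parameters.

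First, few parameters permit global optimization (Theorem \ref{thm:upper}). We construct a menu of incentives that does not depend on the latency functions, and whose size is polynomial for fixed $d$. The designer tries its items while the agents keep learning, and observes one number per round. Every equilibrium under the final incentive is within a factor $1+\epsilon$ of the best equilibrium under the best incentive. On explicitly given games this takes time $(N/\epsilon)^{O(d)}$. On general networks it is a fully polynomial approximation scheme for any fixed number of tollable links.

Second, the exponent is optimal (Theorem \ref{thm:param}). Under the exponential time hypothesis (ETH), time $N^{o(d)}$ does not suffice to tell a game in which incentives remove all inefficiency from one in which they remove none.

Third, when $d$ is unrestricted, charging nothing is the best polynomial-time approximation algorithm for link tolls, unless $\mathrm P=\mathrm{NP}$ (Theorem \ref{thm:single}). The threshold is exactly the price of anarchy: $4/3$ for affine latencies, and about $2.15$ for the quartic latencies used in traffic planning. The hard networks have a single origin-destination pair, a case for which, to our knowledge, even exact NP-hardness was open.

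\textbf{Organization.} Section \ref{sec:related} reviews earlier work and Section \ref{sec:formulation} sets up the problem. Section \ref{sec:algorithm} gives the algorithm. Section \ref{sec:analysis} states its guarantee and the two lower bounds. Section \ref{sec:extension} extends the lower bounds to regularized equilibria, time-varying incentives and atomic games. All proofs are in the appendices.

\textbf{Notation.} We write $\la\cdot,\cdot\ra$ for the inner product, $\Delta(\cA)$ for the distributions on a finite set $\cA$, and $\mathbf 1_a$ for the indicator vector of a set $a$. The bit length of an instance is $N$. Appendix \ref{app:notation} lists the recurring symbols.

\section{Related work}\label{sec:related}

\textbf{Bilevel Programming and MPEC.} The scheme of \citet{liu} builds on two-timescale bilevel methods \citep{hong}. For nonconvex, nonsmooth objectives, later methods guarantee approximate stationarity \citep{cui,kornowski}, which does not bound the distance to the optimal value. Global guarantees are available when the designer can price every action \citep{maheshwari,vasileiou}, even if the latencies are unknown \citep{barman}. That is the first-best setting.

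\textbf{Second-Best Tolls.} Besides proving NP-hardness for two commodities, \citet{hoefer} solve the problem on parallel links with affine latencies. \citet{harks} analyze parallel links further and test algorithms on large networks. \citet{bonifaci} study tolls with upper bounds. We know of no earlier approximation scheme for general networks.

Our algorithm discounts a rounded incentive slightly. This device is known from mechanism design, where it is attributed to Nisan \citep{balcan}, and from contract design \citep{zhu}. There each agent faces a fixed decision problem. Here the agents interact, and we control the interaction by an inequality in the spirit of the bicriteria and variational bounds of \citet{rt} and \citet{correa}.

\textbf{Hardness in Selfish Routing.} With affine latencies, beating $4/3$ is NP-hard if the designer deletes links \citep{braess}, if taxes count as social cost \citep{cole}, or if the designer sends signals \citep{signaling}. These results do not cover ordinary tolls, which deter traffic at no social cost. The network behind Theorem \ref{thm:single} borrows from work on revenue-maximizing tolls \citep{roch,joret,briest}. From there we take the encoding of assignments by tollable links, the use of shortcuts to punish conflicts, and the splitting of overlapping shortcuts into two detours. The gap of $2$ obtained in \citep{briest} is too small for us. We need an arbitrarily large gap that survives subsidies and approximate route choice, so we give a complete construction.

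\section{Problem Formulation}\label{sec:formulation}

\noindent{\bf Nonatomic Game.} There is a finite set $\cE$ of links and a finite set $\cN$ of classes of agents. Class $i$ has demand $\rho^i>0$ and a set $\cA^i$ of strategies, each a subset of $\cE$. The total demand is $\rho=\sum_i\rho^i$. Distributions $q^i\in\Delta(\cA^i)$ produce the flow
\[
x=\sum_{i\in\cN}\rho^i\sum_{a\in\cA^i}q^{ia}\,\mathbf 1_a,
\]
and $\cX$ is the set of all such flows. Link $e$ has a continuous nondecreasing latency $t^e:\RR_+\to\RR_+$. We write $t(x)=(t^e(x^e))_{e}$ and $t^a(x)=\sum_{e\in a}t^e(x^e)$. The social cost is the total latency $f(x)=\la t(x),x\ra$. A game is \emph{explicit} if its strategies are listed in the input. In a \emph{network} game, they are all the simple paths between an origin and a destination of a directed graph.

\vskip4pt
\noindent{\bf Incentive Design.} The designer chooses $\theta$ in a rational polyhedron $\Theta\subseteq\RR^d$ that contains $0$. The links are then charged the tolls $B\theta$, where $B$ is a given rational $|\cE|\times d$ matrix. Strategy $a$ pays $\la B^a,\theta\ra$, where $B^a=B^\top\mathbf 1_a$.

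\begin{example}[Link tolls]\label{eg:link}
There are $d$ tollable links and $\theta$ lists their tolls. Then $B^a\in\{0,1\}^d$. Taking $\Theta=\RR^d_+$ gives the classical problem, and taking $\Theta=\RR^d$ allows subsidies.
\end{example}

\begin{example}[Zone rates]\label{eg:zone}
There are $d$ zones, $\theta_j$ is the price per kilometer in zone $j$, and $B_{ej}$ is the length of link $e$ inside that zone.
\end{example}

The equilibrium gap of a flow is
\[
\gap_\theta(x)=\max_{z\in\cX}\,\la t(x)+B\theta,\,x-z\ra .
\]
It equals the total amount by which the agents' costs, tolls included, exceed those of their cheapest strategies. The set $S(\theta)$ of Wardrop equilibria consists of the flows with zero gap. It is nonempty, but its members may have different social costs. We use the most demanding benchmark,
\begin{equation}\label{eq:opt}
\OPT=\inf\{f(x):\ \theta\in\Theta,\ x\in S(\theta)\},
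\end{equation}
and call $\theta$ an \emph{$r$-approximation} if $f(x)\le r\cdot\OPT$ for every $x\in S(\theta)$.

All equilibria in $S(0)$ have the same cost $f_0$, and the first-best cost is $f_{\min}=\min_{\cX}f$. For a class $\cT$ of latencies that contains the nonnegative constants, the price of anarchy is
\begin{equation}\label{eq:poa}
\PoA(\cT)=\sup\Bigl\{\frac{D\,\varphi(D)}{x\,\varphi(x)+(D-x)\,\varphi(D)}:\ \varphi\in\cT,\ 0\le x\le D,\ D\varphi(D)>0\Bigr\}.
\end{equation}
If it is finite, then $f_0\le\PoA(\cT)\cdot f_{\min}$ in every game with latencies in $\cT$ \citep{topology,correa}. Hence $\theta=0$ is a $\PoA(\cT)$-approximation. For polynomials of degree at most $p$ with nonnegative coefficients, $\PoA(\cT)=(1-p(p+1)^{-(p+1)/p})^{-1}$.

\vskip4pt
\noindent{\bf Learning Agents.} Agents who are still learning produce a sequence of flows, which we summarize by its empirical distribution $\mu$. For a finitely supported distribution $\mu$ on $\cX$, let
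\[
f(\mu)=\EE_{x\sim\mu}f(x),\qquad R_\theta(\mu,z)=\EE_{x\sim\mu}\la t(x)+B\theta,\,x-z\ra .
\]
We call $\mu$ a \emph{$g$-coarse equilibrium} under $\theta$ if $R_\theta(\mu,z)\le g$ for all $z\in\cX$. This says that the average regret is at most $g$. A single flow with gap at most $g$ is a special case.

\section{Algorithm}\label{sec:algorithm}

A plain grid search over $\Theta$ faces two obstacles. The social cost can jump when a toll changes slightly, and the relevant tolls can be exponentially large while their small differences still matter. We remove the obstacles in turn.

\subsection{Discounting}

The following lemma shows that the social cost cannot jump upward when all tolls are scaled down slightly.

\begin{lemma}\label{lem:discount}
Let $\mu,\mu'$ be finitely supported distributions on $\cX$ with means $\bar x,\bar y$. For all $\theta\in\RR^d$ and $\alpha\in(0,1)$,
\[
f(\mu')\le \EE_{x\sim\mu}\Bigl\la t\Bigl(\frac{x}{1-\alpha}\Bigr),x\Bigr\ra+\frac{R_{(1-\alpha)\theta}(\mu',\bar x)+(1-\alpha)R_\theta(\mu,\bar y)}{\alpha}.
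\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:discount}.
\end{proof}

Thus every equilibrium under $(1-\alpha)\theta$ is nearly as good as the best equilibrium under $\theta$. Neither the size of $\theta$ nor any modulus of stability enters the bound.

\subsection{A Menu of Incentives}

Agents respond only to differences between the tolls of their strategies. Let $\cD\subset\mathbb Q^d$ be a finite set containing $B^{a'}-B^a$ for all $i\in\cN$ and $a,a'\in\cA^i$. In an explicit game we can take $|\cD|\le N^2$. For link tolls we can take $\cD=\{-1,0,1\}^d$, whatever the network.

Fix an accuracy $\epsilon\in(0,1]$ and a cost scale $\uf>0$. Let $L$ bound the latency of every strategy, and let $p\ge1$ be the growth exponent of Assumption \ref{as:game} below. Set
\begin{equation}\label{eq:parameters}
\epsilon_0=\epsilon/20,\qquad \alpha=\epsilon_0/p,\qquad \delta=\alpha\epsilon_0,\qquad g=\delta\uf,\qquad \sigma_0=g/\rho .
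\end{equation}
Let $J\ge0$ be the least integer with $\sigma_0(1+\delta)^J\ge L$, and define the thresholds
\[
\cS=\{0\}\cup\{\pm\sigma_0(1+\delta)^j:\ 0\le j\le J\}.
\]
Two points of $\Theta$ lie in the same \emph{cell} if they satisfy the same inequalities among
\begin{equation}\label{eq:cells}
\la w,\theta\ra\ge\sigma,\qquad w\in\cD,\ \sigma\in\cS .
\end{equation}
The \emph{menu} $\hat\theta_1,\dots,\hat\theta_K$ contains one point of each nonempty cell. Algorithm \ref{alg} posts each item, discounted once, for $T$ rounds. It returns the best item, discounted twice. Both discounts stay in $\Theta$, since $\Theta$ is convex and contains $0$.

\begin{algorithm}[H]
\caption{Global incentive design with learning agents}\label{alg}
\begin{algorithmic}
\STATE {\bf Input:} menu $\hat\theta_1,\dots,\hat\theta_K$, discount $\alpha$, block length $T$; scores $F_1=\dots=F_K=0$.
\FOR{$k=0,1,\dots,KT-1$}
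\STATE Post $\theta_k=(1-\alpha)\hat\theta_j$, where $j=\lfloor k/T\rfloor+1$.
\STATE The agents play $x_k$ and update their strategies once.
\STATE Observe an estimate $\hat f_k$ of $f(x_k)$ and add $\hat f_k/T$ to $F_j$.
\ENDFOR
\STATE {\bf Output:} $\theta_{\rm out}=(1-\alpha)^2\hat\theta_{j}$ for an index $j$ that minimizes $F_j$.
\end{algorithmic}
\end{algorithm}

\begin{remark}
The agents are never restarted, and the designer uses the latencies only through the bounds $L$ and $p$. The method is nevertheless an enumeration, exponential in $d$. Theorem \ref{thm:param} shows that this cost cannot be avoided.
\end{remark}

\section{Convergence and Complexity Analysis}\label{sec:analysis}

The upper bound uses two assumptions.

\begin{assumption}\label{as:game}
The game satisfies the following conditions.
\begin{itemize}
\item For some $p\ge1$, we have $t^e(\lambda u)\le\lambda^p\,t^e(u)$ for all $e\in\cE$, $u\ge0$ and $\lambda\ge1$.
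\item We have $t^a(x)\le L$ for every strategy $a$ and every $x\in\cX$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:agents}
Let $\mu_j$ be the empirical distribution of the flows in block $j$. For every $j$:
\begin{itemize}
\item $\mu_j$ is a $g$-coarse equilibrium under $(1-\alpha)\hat\theta_j$;
\item the score satisfies $|F_j-f(\mu_j)|\le\epsilon_0\uf$.
\end{itemize}
\end{assumption}

Assumption \ref{as:game} holds for all polynomials of degree at most $p$ with nonnegative coefficients. It allows constant latencies, and hence multiple equilibria. Assumption \ref{as:agents} asks for small regret on each block and for accurate block averages. Suppose the agents run entropic mirror descent with uniform mixing, as in \citep{liu}, with suitable constant parameters. The regret condition then holds for $T=\tilde O((\rho G/g)^2)$, where $G$ bounds the absolute strategy costs under the posted tolls (Appendix \ref{app:regret}).

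\subsection{Global Convergence}

\begin{theorem}\label{thm:upper}
Suppose that Assumptions \ref{as:game} and \ref{as:agents} hold. Then every $g$-coarse equilibrium $\mu$ under $\theta_{\rm out}$, and in particular every Wardrop equilibrium, satisfies
\[
f(\mu)\le(1+\epsilon)\max\{\OPT,\uf\}.
\]
The menu has size
\[
K\le\bigl(|\cD|(2J+3)+1\bigr)^d,\qquad J=O\Bigl(\frac{p}{\epsilon^2}\log\Bigl(2+\frac{p\rho L}{\epsilon\uf}\Bigr)\Bigr).
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

The menu size depends only logarithmically on the range of costs, and $\Theta$ may be unbounded. Replacing the agents by a convex solver gives a running time in terms of the input length alone.

\begin{corollary}\label{cor:fptas}
Fix $p$, and let the latencies be polynomials of degree at most $p$ with nonnegative rational coefficients. A $(1+\epsilon)$-approximation can be computed
\begin{itemize}
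\item in time $(N/\epsilon)^{O(d)}$ for explicit games, with any $B$ and $\Theta$;
\item in time $2^{O(d^2)}(N/\epsilon)^{O(d)}$ for network games with nonnegative tolls on $d$ given links.
\end{itemize}
\end{corollary}
\begin{proof}
See Appendix \ref{app:fptas}.
\end{proof}

\subsection{Optimality of the Exponent}

The lower bounds separate two extreme kinds of instances.

\begin{definition}
An instance is \emph{$r$-improvable} if $f_0>rf_{\min}$ and, for every $\zeta>0$, some $\theta\in\Theta$ has $f\le f_{\min}+\zeta$ on all of $S(\theta)$. It is \emph{unimprovable} if $f(x)\ge f_0$ for all $\theta\in\RR^d$ and $x\in S(\theta)$. An algorithm \emph{beats laissez-faire} if, on every $r$-improvable instance, it returns some $\theta$ with $\min_{x\in S(\theta)}f(x)<f_0$.
\end{definition}

Every $r$-approximation algorithm beats laissez-faire. So does every algorithm that recovers a positive fraction, however small, of the achievable gain $f_0-\OPT$. In the next two theorems, $\cT$ is any class of continuous nondecreasing latencies containing the nonnegative constants, $r$ is any constant with $1<r<\PoA(\cT)$, and $\Theta=\RR^d_+$.

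\begin{theorem}\label{thm:param}
Assume ETH. For no computable function $H$ does an algorithm running in time $H(d)N^{o(d)}$ distinguish $r$-improvable from unimprovable explicit games with latencies in $\cT$, or beat laissez-faire on them. This holds even for zone rates on disjoint networks of at most five parallel links each.
\end{theorem}
\begin{proof}
See Appendix \ref{app:param}.
\end{proof}

For explicit games with polynomial latencies, every constant ratio strictly between $1$ and the price of anarchy therefore costs time $N^{\Theta(d)}$.

\subsection{Link Tolls with One Origin-Destination Pair}

The proof of Theorem \ref{thm:param} uses shared prices and many classes of agents. When $d$ is unrestricted, neither is needed.

\begin{theorem}\label{thm:single}
It is NP-hard to distinguish $r$-improvable from unimprovable instances of the link-toll problem with latencies in $\cT$. This holds even on acyclic networks with one origin-destination pair and one link of nonconstant latency. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm beats laissez-faire on these networks, even if it may use subsidies.
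\end{theorem}
\begin{proof}
See Appendix \ref{app:single}.
\end{proof}

Since $\theta=0$ attains the ratio $\PoA(\cT)$, this is the exact approximation threshold. If $\PoA(\cT)=\infty$, no constant ratio is achievable.

\section{Extensions to Other Models of Play}\label{sec:extension}

We now consider three changes of model that might seem to ease the problem. Proofs are in Appendix \ref{app:extension}.

\textbf{Case I: Regularized equilibria.} The hardness does not come from ties or from exact best responses.

\begin{proposition}\label{prop:robust}
For every $\epsilon>0$ there is a constant $\gamma>0$ with the following property in the instances built for Theorems \ref{thm:param} and \ref{thm:single}. In an unimprovable instance, $\gap_\theta(x)\le\gamma$ implies $f(x)\ge f_0-\epsilon$, for every $\theta\in\RR^d$. In an $r$-improvable instance, there is a $\theta\in\Theta$ for which $\gap_\theta(x)\le\gamma$ implies $f(x)\le f_{\min}+\epsilon$. The values $f_0$ and $f_{\min}$ are constants independent of the instance.
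\end{proposition}

Consequently, the factor $r$ survives if every link receives an additional inverse-polynomial slope, which makes the game strongly monotone. It also survives if the agents play a logit equilibrium at an inverse-polynomial temperature, a regularization proposed in \citep{liu}. Strong stability is thus no substitute for the convexity assumed there.

\textbf{Case II: Time-varying incentives.} A designer might hope to exploit the agents while they learn. Call $x_k$ a \emph{$\gamma$-response to the past} if $\max_{z\in\cX}\la\bar c,x_k-z\ra\le\gamma$ for some convex combination $\bar c$ of the earlier cost vectors $t(x_j)+B\theta_j$. Best response and fictitious play qualify with $\gamma=0$. Entropic mirror descent without mixing, started from uniform strategies with common step sizes $\beta_j$, qualifies once $\sum_{j<k}\beta_j\ge\rho\max_i\ln|\cA^i|/\gamma$.

\begin{proposition}\label{prop:dynamic}
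For every $\epsilon>0$ there is a constant $\gamma>0$ with the following property in the unimprovable instances of Theorem \ref{thm:param}. For every sequence of incentives in $\RR^d$, each $\gamma$-response to the past has $f(x_k)\ge f_0-\epsilon$.
\end{proposition}

\textbf{Case III: Atomic games.} Let finitely many players each control one unit of flow, and evaluate an incentive by its worst pure Nash equilibrium. Let $\PoA_{\rm at}(\cT)$ be the corresponding price of anarchy, which is $5/2$ for affine latencies \citep{ck}. With load-dependent taxes on all resources, one can do better than this in polynomial time \citep{pg}. With restricted instruments, one cannot.

\begin{proposition}\label{prop:atomic}
Let $\cT$ contain the nonnegative constants, and let $1<r<\PoA_{\rm at}(\cT)$. Approximating the best incentive in an explicit atomic congestion game within the factor $r$ is NP-hard. Under ETH, it cannot be done in time $H(d)N^{o(d)}$ for any computable $H$.
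\end{proposition}

{\small
\begin{thebibliography}{99}
\bibitem[Arora et al.(1998)]{pcp} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
\bibitem[Balcan et al.(2008)]{balcan} M.-F. Balcan, A. Blum, J. Hartline and Y. Mansour. Reducing mechanism design to algorithm design via machine learning. \emph{J. Comput. Syst. Sci.} 74, 2008.
\bibitem[Barman et al.(2015)]{barman} S. Barman, U. Bhaskar and C. Swamy. Computing optimal tolls in routing games without knowing the latency functions. arXiv:1505.04897, 2015.
\bibitem[Beckmann et al.(1956)]{beckmann} M. Beckmann, C. McGuire and C. Winsten. \emph{Studies in the Economics of Transportation}. Yale University Press, 1956.
\bibitem[Bhaskar et al.(2016)]{signaling} U. Bhaskar, Y. Cheng, Y. K. Ko and C. Swamy. Hardness results for signaling in Bayesian zero-sum and network routing games. \emph{EC}, 2016.
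\bibitem[Bonifaci et al.(2011)]{bonifaci} V. Bonifaci, M. Salek and G. Sch\"afer. Efficiency of restricted tolls in non-atomic network routing games. \emph{SAGT}, 2011.
\bibitem[Briest et al.(2010)]{briest} P. Briest, P. Chalermsook, S. Khanna, B. Laekhanukit and D. Nanongkai. Improved hardness of approximation for Stackelberg shortest-path pricing. \emph{WINE}, 2010. See also arXiv:0910.0110 and arXiv:0910.0443.
\bibitem[Chen et al.(2006)]{chen} J. Chen, X. Huang, I. Kanj and G. Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.} 72, 2006.
\bibitem[Christodoulou and Koutsoupias(2005)]{ck} G. Christodoulou and E. Koutsoupias. The price of anarchy of finite congestion games. \emph{STOC}, 2005.
\bibitem[Cole et al.(2006)]{cole} R. Cole, Y. Dodis and T. Roughgarden. How much can taxes help selfish routing? \emph{J. Comput. Syst. Sci.} 72, 2006.
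\bibitem[Correa et al.(2004)]{correa} J. Correa, A. Schulz and N. Stier-Moses. Selfish routing in capacitated networks. \emph{Math. Oper. Res.} 29, 2004.
\bibitem[Cui et al.(2023)]{cui} S. Cui, U. Shanbhag and F. Yousefian. Complexity guarantees for an implicit smoothing-enabled method for stochastic MPECs. \emph{Math. Program.} 198, 2023.
\bibitem[Gr\"otschel et al.(1988)]{gls} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[Harks et al.(2015)]{harks} T. Harks, I. Kleinert, M. Klimm and R. M\"ohring. Computing network tolls with support constraints. \emph{Networks} 65, 2015.
\bibitem[Herbster and Warmuth(1998)]{hw} M. Herbster and M. Warmuth. Tracking the best expert. \emph{Machine Learning} 32, 1998.
\bibitem[Hoefer et al.(2008)]{hoefer} M. Hoefer, L. Olbrich and A. Skopalik. Taxing subnetworks. \emph{WINE}, 2008.
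\bibitem[Hong et al.(2023)]{hong} M. Hong, H.-T. Wai, Z. Wang and Z. Yang. A two-timescale stochastic algorithm framework for bilevel optimization. \emph{SIAM J. Optim.} 33, 2023.
\bibitem[Joret(2011)]{joret} G. Joret. Stackelberg network pricing is hard to approximate. \emph{Networks} 57, 2011.
\bibitem[Kornowski et al.(2024)]{kornowski} G. Kornowski, S. Padmanabhan, K. Wang, Z. Zhang and S. Sra. First-order methods for linearly constrained bilevel optimization. arXiv:2406.12771, 2024.
\bibitem[Lawphongpanich and Hearn(2004)]{lawphongpanich} S. Lawphongpanich and D. Hearn. An MPEC approach to second-best toll pricing. \emph{Math. Program.} 101, 2004.
\bibitem[Liu et al.(2022)]{liu} B. Liu, J. Li, Z. Yang, H.-T. Wai, M. Hong, Y. Nie and Z. Wang. Inducing equilibria via incentives: Simultaneous design-and-play ensures global convergence. \emph{NeurIPS}, 2022. arXiv:2110.01212.
\bibitem[Luo et al.(1996)]{luo} Z.-Q. Luo, J.-S. Pang and D. Ralph. \emph{Mathematical Programs with Equilibrium Constraints}. Cambridge University Press, 1996.
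\bibitem[Maheshwari et al.(2022)]{maheshwari} C. Maheshwari, K. Kulkarni, M. Wu and S. Sastry. Inducing social optimality in games via adaptive incentive design. \emph{CDC}, 2022.
\bibitem[Paccagnan and Gairing(2021)]{pg} D. Paccagnan and M. Gairing. In congestion games, taxes achieve optimal approximation. \emph{EC}, 2021.
\bibitem[Pigou(1920)]{pigou} A. C. Pigou. \emph{The Economics of Welfare}. Macmillan, 1920.
\bibitem[Roch et al.(2005)]{roch} S. Roch, G. Savard and P. Marcotte. An approximation algorithm for Stackelberg network pricing. \emph{Networks} 46, 2005.
\bibitem[Roughgarden(2003)]{topology} T. Roughgarden. The price of anarchy is independent of the network topology. \emph{J. Comput. Syst. Sci.} 67, 2003.
\bibitem[Roughgarden(2006)]{braess} T. Roughgarden. On the severity of Braess's paradox: Designing networks for selfish users is hard. \emph{J. Comput. Syst. Sci.} 72, 2006.
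\bibitem[Roughgarden and Tardos(2002)]{rt} T. Roughgarden and \'E. Tardos. How bad is selfish routing? \emph{J. ACM} 49, 2002.
\bibitem[Vasileiou et al.(2026)]{vasileiou} G. Vasileiou, L. Zhang and S. Zhang. Incentive design without hypergradients: A social-gradient method. arXiv:2604.11346, 2026.
\bibitem[Verhoef(2002)]{verhoef} E. Verhoef. Second-best congestion pricing in general networks. \emph{Transp. Res. B} 36, 2002.
\bibitem[Zhu et al.(2023)]{zhu} B. Zhu, S. Bates, Z. Yang, Y. Wang, J. Jiao and M. Jordan. The sample complexity of online contract design. \emph{EC}, 2023.
\bibitem[Zuckerman(2007)]{zuckerman} D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing} 3, 2007.
\end{thebibliography}
}

\newpage
\appendix

\section{Notations}\label{app:notation}

\begin{center}
\begin{tabular}{lll}
\toprule
Category & Symbol & Meaning\\
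\midrule
Game & $\cX$, $t$, $f$, $\rho$ & feasible flows, latencies, total latency, total demand\\
 & $f_0$, $f_{\min}$ & cost without tolls, first-best cost\\
Designer & $\theta\in\Theta$, $B$, $B^a$ & incentive, toll matrix, toll coefficients of strategy $a$\\
 & $S(\theta)$, $R_\theta$ & equilibria, average regret\\
Algorithm & $\cD$, $\cS$ & toll differences, thresholds\\
 & $\alpha$, $\delta$, $g$ & discount, relative resolution, regret tolerance\\
Lower bounds & $\varphi$, $D$, $b$, $s$ & constants of the Pigou network\\
 & $C_0$, $C_*$ & its equilibrium and optimal costs\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Besides Lemma \ref{lem:discount}, we need one lemma. It shows that an equilibrium remains an approximate equilibrium throughout its cell, with an error measured relative to the latencies.

\begin{lemma}\label{lem:round}
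Let $\theta$ and $\hat\theta$ lie in the same cell, and let $x\in S(\theta)$. For every $z\in\cX$,
\[
\la t(x)+B\hat\theta,\,x-z\ra\le\delta\bigl(f(x)+\la t(x),z\ra\bigr)+g .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:round}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Assumption \ref{as:game} and Bernoulli's inequality, every flow $x$ satisfies
\begin{equation}\label{eq:growth}
\la t(x/(1-\alpha)),x\ra\le(1-\alpha)^{-p}f(x)\le\frac{f(x)}{1-\epsilon_0}\le(1+2\epsilon_0)f(x).
\end{equation}
Fix $\theta\in\Theta$ and $x\in S(\theta)$, and put $F=\max\{f(x),\uf\}$. Let $\hat\theta_j$ represent the cell of $\theta$, and let $\bar y$ be the mean of $\mu_j$.

Since $t^e$ is nonnegative and nondecreasing, $t^e(u)v\le t^e(u)u+t^e(v)v$ for all $u,v\ge0$. Hence $\la t(x),\bar y\ra\le f(x)+f(\mu_j)$. Apply Lemma \ref{lem:discount} with the point mass at $x$, the distribution $\mu_j$ and the incentive $\hat\theta_j$. Bound the first regret by Assumption \ref{as:agents} and the second by Lemma \ref{lem:round}. This gives
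\[
f(\mu_j)\le(1+2\epsilon_0)f(x)+\frac{2g+\delta\bigl(2f(x)+f(\mu_j)\bigr)}{\alpha}\le(1+6\epsilon_0)F+\epsilon_0f(\mu_j).
\]
As $\epsilon_0\le1/20$, we get $f(\mu_j)\le(1+6\epsilon_0)(1+2\epsilon_0)F\le(1+9\epsilon_0)F$.

Let $j'$ be the index selected by the algorithm. The accuracy of the scores gives
\[
f(\mu_{j'})\le f(\mu_j)+2\epsilon_0\uf\le(1+11\epsilon_0)F.
\]
Now let $\mu$ be any $g$-coarse equilibrium under $\theta_{\rm out}$. Apply Lemma \ref{lem:discount} to the pair $(\mu_{j'},\mu)$ and the incentive $(1-\alpha)\hat\theta_{j'}$. Both regrets are at most $g$, so \eqref{eq:growth} gives
\[
f(\mu)\le(1+2\epsilon_0)(1+11\epsilon_0)F+2\epsilon_0F\le(1+\epsilon)F .
\]
Taking the infimum over $(\theta,x)$ proves the first claim.

There are $m=|\cD|(2J+3)$ inequalities in \eqref{eq:cells}. Lower each threshold slightly, so that every menu point satisfies the same inequalities as before and none holds with equality. The menu points then lie in distinct open regions of an arrangement of at most $m$ hyperplanes in $\RR^d$. Such an arrangement has at most $\sum_{i\le d}\binom mi\le(m+1)^d$ regions. The bound on $J$ follows from \eqref{eq:parameters}.
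\end{proof}

\subsection{Proof of Lemma \ref{lem:discount}}\label{app:discount}

The map $t$ is the gradient of the convex function $\Phi(x)=\sum_e\int_0^{x^e}t^e(u)\,\mathrm du$ on $\RR_+^{\cE}$. Adding three gradient inequalities gives
\[
\la t(x),y-x\ra+\la t(y),z-y\ra+\la t(z),x-z\ra\le0
\]
for all nonnegative $x,y,z$. Take $z=x/(1-\alpha)$ and multiply by $1-\alpha$. We have $(1-\alpha)(z-y)=\alpha y-(y-x)$ and $(1-\alpha)(x-z)=-\alpha x$. Therefore
\[
\alpha f(y)\le\alpha\la t(x/(1-\alpha)),x\ra+\la t(y),y-x\ra+(1-\alpha)\la t(x),x-y\ra .
\]
Average over independent $x\sim\mu$ and $y\sim\mu'$. The last two terms become $R_{(1-\alpha)\theta}(\mu',\bar x)+(1-\alpha)R_\theta(\mu,\bar y)$, because the toll terms $\pm(1-\alpha)\la B\theta,\bar y-\bar x\ra$ in these two regrets cancel. \qed

\subsection{Proof of Lemma \ref{lem:round}}\label{app:round}

For $u\in[-L,L]$, the largest $\sigma\in\cS$ with $\sigma\le u$ exists and satisfies $u-\sigma\le\delta|u|+\sigma_0$. Indeed, the difference is at most $\sigma_0$ when $|u|\le\sigma_0$, and at most $\delta|u|$ otherwise.

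Let $q$ and $q'$ be strategy distributions that produce $x$ and $z$. Take $a,a'\in\cA^i$ with $q^{ia}>0$. Put $u=t^a(x)-t^{a'}(x)$ and $w=B^{a'}-B^a$, and choose $\sigma$ as above. The equilibrium condition gives $\la w,\theta\ra\ge u\ge\sigma$. Since $\hat\theta$ lies in the same cell, $\la w,\hat\theta\ra\ge\sigma$. Hence
\[
\bigl(t^a(x)+\la B^a,\hat\theta\ra\bigr)-\bigl(t^{a'}(x)+\la B^{a'},\hat\theta\ra\bigr)\le u-\sigma\le\delta\bigl(t^a(x)+t^{a'}(x)\bigr)+\sigma_0 .
\]
Multiply by $\rho^iq^{ia}q'^{ia'}$, sum over $i,a,a'$, and use $\rho\sigma_0=g$. \qed

\subsection{Proof of Corollary \ref{cor:fptas}}\label{app:fptas}

If every class has a strategy whose latency is identically zero, then $f_0=0$ and we return $\theta=0$. Otherwise there is a class $i$ all of whose strategies contain a link with a nonzero latency polynomial. In any flow, some such link carries at least $\rho^i/|\cE|$. This gives a computable bound $\uf=2^{-\mathrm{poly}(N)}$ with $\uf\le f_{\min}\le\OPT$. Take $L=\sum_et^e(\rho)$. Then $J=\mathrm{poly}(N)/\epsilon^2$.

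To construct the menu, process the inequalities \eqref{eq:cells} one at a time. Split every current cell and keep the nonempty pieces. Each test is a linear feasibility problem with weak and strict inequalities. It can be solved in time $\mathrm{poly}(N,|\cD|,1/\epsilon)$, and it returns a rational point of that size. The number of cells never exceeds the bound in Theorem \ref{thm:upper}.

For each posted incentive $\theta$, minimize the convex function $\Phi(x)+\la B\theta,x\ra$ over $\cX$ to accuracy $\eta$ by the ellipsoid method \citep{gls}. In a network, use per-class link flows and then delete cycles, which cannot increase the objective because tolls are nonnegative. Let $\Lambda=2^{\mathrm{poly}(N)}$ bound the Lipschitz constant of $t$ on $\cX$ times the squared diameter of $\cX$. Moving a fraction $\lambda\in(0,1]$ toward a best response shows that the computed flow satisfies
\[
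\eta\ge\lambda\,\gap_\theta(x)-\lambda^2\Lambda/2.
\]
With $\lambda=\min\{1,g/\Lambda\}$ and $\eta=\lambda g/2$, the gap is at most $g$. Use this flow as $\mu_j$ and its exact cost as $F_j$, and apply Theorem \ref{thm:upper}. The running times follow from $|\cD|\le N^2$ and $|\cD|=3^d$, respectively. \qed

\subsection{Regret of Mirror Descent with Mixing}\label{app:regret}

This is the standard fixed-share calculation \citep{hw}. Let $A=\max_i|\cA^i|$, $T\ge2$ and $\nu=1/T$. Each class starts from the uniform distribution. After seeing its cost vector $c_k$, with $\|c_k\|_\infty\le G$, it sets
\[
q_{k+1}^{a}=(1-\nu)\,\frac{q_k^ae^{-\beta c_k^a}}{\sum_{a'}q_k^{a'}e^{-\beta c_k^{a'}}}+\frac{\nu}{|\cA^i|}.
\]
By Hoeffding's lemma, every distribution $q$ satisfies
\[
\mathrm{KL}(q\|q_{k+1})\le \mathrm{KL}(q\|q_k)-\beta\la c_k,q_k-q\ra+\beta^2G^2/2-\ln(1-\nu).
\]
At the start of any block, $\mathrm{KL}(q\|q_k)\le\ln(AT)$. Also $-T\ln(1-\nu)\le2$. Sum over the block and take $\beta=G^{-1}\sqrt{2(\ln(AT)+2)/T}$. Weighting the classes by their demands bounds the average regret by $\rho G\sqrt{2(\ln(AT)+2)/T}$.

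\section{Proof of Theorem \ref{thm:param}}\label{app:param}

Both lower bounds start from a fixed Pigou network. By \eqref{eq:poa} and continuity, there are $\varphi\in\cT$ and positive rationals $D,b,s$ with $\varphi(D)\le b-s$ such that
\[
C_0:=D\varphi(D)>rC_*,\qquad C_*:=\min_{0\le x\le D}\bigl\{x\varphi(x)+(D-x)b\bigr\}.
\]
A class of demand $D$ sends $x$ over a \emph{congestible link} of latency $\varphi$, and $y=D-x$ over an untolled \emph{bypass} of constant latency $b$. Let $x_*$ attain $C_*$, and put $\tau_*=b-\varphi(x_*)\in[s,b]$. Then $C_*=Db-\tau_*x_*$. For $u\ge0$, define
\[
\omega(u)=C_0-(D-u)_+\,\varphi\bigl((D-u)_+\bigr).
\]
This function is continuous and nondecreasing, with $\omega(0)=0$. Moreover, $y\le u$ implies $x\varphi(x)\ge C_0-\omega(u)$.

\begin{lemma}\label{lem:pigou}
Let $0<\zeta<s$, and charge $\tau=\tau_*-\zeta$ on the congestible link. If the flow $(x,y)$ has gap $g_0$, then
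\[
x\varphi(x)+yb\le C_*+\zeta D+(1+b/\zeta)\,g_0 .
\]
\end{lemma}
\begin{proof}
Let $\pi=\min\{\varphi(x)+\tau,b\}$. Then
\[
x\varphi(x)+yb=D\pi+g_0-\tau x\le Db+g_0-\tau x.
\]
If $x<x_*$, then $\pi\le b-\zeta$, so $x_*-x\le y\le g_0/\zeta$. Thus $x\ge x_*-g_0/\zeta$ in every case. Substitute this bound and use $0<\tau\le b$.
\end{proof}

\noindent{\bf The Reduction.} We reduce from finding an $\ell$-clique in a graph on $\{1,\dots,n\}$, where $\ell\le n$. Under ETH, this problem has no algorithm running in time $H(\ell)n^{o(\ell)}$ for a computable $H$ \citep{chen}. Let $d=\ell+1$, write $\theta=(\theta_0,\dots,\theta_\ell)$, and let $\mathbf e_0,\dots,\mathbf e_\ell$ be the unit vectors. The congestible link is charged $\theta_0$.

Put $c=s/8$ and $W=Db/c$. A \emph{guard} is specified by a list of integer vectors $w$ with $\|w\|_\infty\le n+1$. It is a class of demand $W$ with its own parallel links:
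\begin{itemize}
\item one \emph{penalty link}, with latency $c$ and toll $\la(n+1)\mathbf 1,\theta\ra$;
\item for each listed $w$, one \emph{free link}, with latency $0$ and toll $\la(n+1)\mathbf 1+w,\theta\ra$.
\end{itemize}
All toll coefficients are nonnegative integers. The cost of a free link exceeds that of the penalty link by $\la w,\theta\ra-c$. We add the following guards.
\begin{itemize}
\item For each $1\le i\le\ell$, one guard with the list $\{\mathbf e_0-\mathbf e_i\}$ and one with the list $\{\mathbf e_i-n\mathbf e_0\}$.
\item For each $1\le i<j\le\ell$ and each ordered pair $(u,v)$ of equal or nonadjacent vertices, one guard with the list
\[
\{\mathbf e_i-(u-1)\mathbf e_0,\ \ (u+1)\mathbf e_0-\mathbf e_i,\ \ \mathbf e_j-(v-1)\mathbf e_0,\ \ (v+1)\mathbf e_0-\mathbf e_j\}.
\]
\end{itemize}
The instance has size $\mathrm{poly}(n)$. Without tolls the guards use free links, so $f_0=C_0$. Likewise $f_{\min}=C_*$.

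Say that $\theta$ \emph{encodes a clique} if $\theta_0>s/2$ and the integers nearest to $\theta_1/\theta_0,\dots,\theta_\ell/\theta_0$, with ties rounded down, are the vertices of an $\ell$-clique.

\begin{lemma}\label{lem:guards}
The construction has the following properties.
\begin{itemize}
\item[(i)] Suppose the graph has an $\ell$-clique, and let $0<\zeta<s$. Then there is a $\theta\ge0$ under which every flow with gap at most $\gamma$ has cost at most $C_*+\zeta D+(1+b/\zeta)\gamma$.
\item[(ii)] Suppose $\theta\in\RR^d$ does not encode a clique. Let $\bar t$ be a convex combination of latency vectors of feasible flows. If a flow $x'$ satisfies $\la\bar t+B\theta,x'-z\ra\le\gamma$ for all $z\in\cX$, then
\[
f(x')\ge C_0-\max\{\gamma,\omega(2\gamma/s)\}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $v_1,\dots,v_\ell$ be a clique and take $\theta=(\tau_*-\zeta)(1,v_1,\dots,v_\ell)$. Every guard lists some $w$ with $\la w,\theta\ra\le0$. For the first kind, this holds because $1\le v_i\le n$. For the second kind, all four products are positive only if $v_i=u$ and $v_j=v$, which is impossible in a clique. Each penalty link therefore costs at least $c$ more than some free link. So the latency of a guard is at most its contribution to the gap. Add the bound of Lemma \ref{lem:pigou}.

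(ii) Measure costs by $\bar t+B\theta$. If $\theta_0\le s/2$, the congestible link costs at most $\varphi(D)+s/2\le b-s/2$. The bypass then carries at most $2\gamma/s$, which gives $f(x')\ge C_0-\omega(2\gamma/s)$.

If $\theta_0>s/2$, let $v_i$ be the rounded ratios. Either some $v_i$ lies outside $\{1,\dots,n\}$, or some pair $v_i,v_j$ is equal or nonadjacent. In both cases, the corresponding guard has $\la w,\theta\ra\ge\theta_0/2\ge2c$ for every listed $w$. Each of its free links costs at least $c$ more than its penalty link, so together they carry at most $\gamma/c$. The latency of this guard is at least $cW-\gamma\ge C_0-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
Apply Lemma \ref{lem:guards} with $\gamma=0$ and $\bar t=t(x')$. The instance is $r$-improvable if the graph has an $\ell$-clique, and unimprovable otherwise. Moreover, any $\theta$ that has an equilibrium of cost below $f_0$ encodes a clique, and this can be checked directly. An algorithm for either task would therefore solve the clique problem in time $H'(\ell)n^{o(\ell)}$.
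\end{proof}

\section{Proof of Theorem \ref{thm:single}}\label{app:single}

We place a subnetwork in series with the congestible link. If a given formula is satisfiable, the subnetwork acts as a single tollable link. Otherwise, it can deter traffic only by delaying it.

Consider an acyclic network with a source, a sink, constant latencies and link tolls $\theta$. For a source-sink route $P$, let $\len(P)$ be its latency and $\theta(P)$ its toll. Define
\[
\kappa=\min_P\{\len(P)+\theta(P)\},\qquad \exc(P)=\len(P)+\theta(P)-\kappa .
\]
By the PCP theorem \citep{pcp}, there is a constant $\delta_0>0$ for which it is NP-hard to distinguish satisfiable 3CNF formulas from \emph{far} ones. A formula is far if every assignment violates more than a $\delta_0$ fraction of its clauses.

\begin{lemma}\label{lem:lock}
Fix rationals $b,\eta>0$. From a 3CNF formula one can construct, in polynomial time, such a network with the following properties.
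\begin{itemize}
\item[(a)] Some route has latency $0$.
\item[(b)] If the formula is satisfiable, then for every $\tau\in[0,b]$ there are tolls $\theta\ge0$ such that $\kappa=\tau$ and $\len(P)\le2\,\exc(P)$ for all $P$.
\item[(c)] If the formula is far, then for all real tolls $\theta$ and all $P$,
\begin{equation}\label{eq:leak}
\theta(P)\le\eta+2\,\exc(P).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:lock}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Use the constants of Appendix \ref{app:param}, and apply Lemma \ref{lem:lock} with $\eta=s/2$. The congestible link runs from the origin to the source of the subnetwork, whose sink is the destination. The bypass runs directly from the origin to the destination. The demand is $D$, and all tollable links lie in the subnetwork. By (a), $f_0=C_0$ and $f_{\min}=C_*$.

Consider a flow that sends $x$ through the subnetwork and $y=D-x$ over the bypass. Let $Z$ and $E$ be the flow-weighted sums of $\len(P)$ and $\exc(P)$ over the routes of the subnetwork. With $\pi=\min\{\varphi(x)+\kappa,b\}$, the cost and the gap of the flow are
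\[
f=x\varphi(x)+Z+yb,\qquad \gamma=x\bigl(\varphi(x)+\kappa-\pi\bigr)+y(b-\pi)+E .
\]

\emph{Satisfiable formulas.} Let $0<\zeta<s$, and take the tolls of (b) with $\tau=\tau_*-\zeta$. Then $Z\le2E$. Lemma \ref{lem:pigou}, applied with $g_0=\gamma-E$, gives
\begin{equation}\label{eq:yes}
f\le C_*+\zeta D+(2+b/\zeta)\gamma .
\end{equation}
Taking $\gamma=0$ shows that the instance is $r$-improvable.

\emph{Far formulas.} Let $\theta$ be any tolls that satisfy \eqref{eq:leak} for all $P$. Then $\len(P)\ge\kappa-\eta-\exc(P)$, so $Z\ge x(\kappa-\eta)-E$. If $\pi\ge b-s/2$, then
\[
f\ge x\bigl(\varphi(x)+\kappa-\eta\bigr)+yb-E\ge D(b-s)-\gamma\ge C_0-\gamma .
\]
If $\pi<b-s/2$, then $y\le2\gamma/s$, so $f\ge C_0-\omega(2\gamma/s)$. In both cases,
\begin{equation}\label{eq:no}
f\ge C_0-\max\{\gamma,\omega(2\gamma/s)\}.
\end{equation}
By (c), this applies to all real tolls. Taking $\gamma=0$ shows that the instance is unimprovable.

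\emph{The search problem.} By \eqref{eq:no}, any $\theta$ with an equilibrium of cost below $f_0$ violates \eqref{eq:leak} for some route. This can be checked by two shortest-path computations in an acyclic graph, because
\[
\max_P\{\theta(P)-2\,\exc(P)\}=2\kappa-\min_P\{2\,\len(P)+\theta(P)\}.
\]
Run an algorithm that beats laissez-faire, up to its time bound, and apply the check to its output. A violation is found for every satisfiable formula and for no far formula.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lock}}\label{app:lock}

Logarithms in this proof are to base $2$. We use the following extractors of \citet{zuckerman}. For all constants $\xi,\xi'\in(0,1)$ and all large $h$, there is a polynomial-time computable map
\[
\mathrm{Ext}:\{0,1\}^h\times\{1,\dots,Y\}\to\{0,1\}^{h'},\qquad Y=O(h),\quad h'\ge\xi h/2,
\]
with the following property. If the first argument has min-entropy at least $\xi h$, and the second is independent and uniform, then the output is within total variation distance $\xi'$ of uniform.

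\vskip4pt
\noindent{\bf Positions and Labels.} Let the formula have $M$ clauses. Take $\xi=\min\{1/2,\eta/(16b)\}$ and $\xi'=\delta_0/4$. Choose $h=O(\log M)$ so large that the extractor exists, $2^{h'}\ge M$, $h\ge3$, and $\xi h+4\le2\xi(h-2)$. Put $m=2^h$ and $r_0=\lceil2^{\xi h}\rceil$.

Identify each \emph{position} $k\in\{1,\dots,m-1\}$ with its $h$-bit expansion. Let $Q_k$ be the set of clauses indexed by the values $\mathrm{Ext}(k,\cdot)$, read modulo $M$. Each clause corresponds to at least $2^{h'}/(2M)$ outputs. Any $r_0$ distinct positions miss at most a $\xi'$ fraction of the outputs. Their sets $Q_k$ therefore cover all but at most $\delta_0M/2$ clauses.

A \emph{label} at position $k$ chooses, separately for each clause in $Q_k$, a satisfying assignment of that clause's variables. Each position has at least one and at most $7^Y=\mathrm{poly}(M)$ labels. Two labels \emph{conflict} if one gives some variable the value $0$ and the other gives it the value $1$.

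\vskip4pt
\noindent{\bf The Network.} For each position and label, create a \emph{gate}: a tollable link of latency $0$ with its own tail and head. Regard the source as the head of a gate at position $0$, and the sink as the tail of a gate at position $m$. Let
\[
\psi(u)=u\lceil\log u\rceil .
\]
For gates at positions $k<k'$, add an untollable \emph{connector} of latency $\psi(k'-k)$ from the head of the first to the tail of the second in each of these cases:
\[
k'=k+1,\qquad k=0,\qquad k'=m,\qquad\text{or the two labels conflict.}
\]
The network is acyclic and has polynomial size. Since $\psi(1)=0$, any route that visits every position has latency $0$. This proves (a).

Put $V=m(h-2)/2$. The final network is obtained by multiplying all latencies by $2b/V$. We first work in the unscaled network.

\vskip4pt
\noindent{\bf Satisfiable Formulas.} Select at each position the label given by one satisfying assignment. Let $\theta^\circ$ charge $h-2$ on the selected gates at positions $m/4<k\le3m/4$, and nothing on the other selected gates. The route $P^\circ$ through all selected gates has latency $0$ and toll $V$.

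We claim that every route using only selected gates costs at least $V$. The direct connector has latency $mh\ge V$. Since selected labels never conflict, any other such route jumps from the source to a position $k$, visits $k,k+1,\dots,k'$, and jumps to the sink. The first jump avoids no toll if $k\le m/4$. Otherwise it avoids at most $k(h-2)\le\psi(k)$. Similarly, the last jump avoids no toll if $k'\ge3m/4$, and at most $(m-k')(h-2)\le\psi(m-k')$ otherwise. This proves the claim.

Scale the latencies and $\theta^\circ$ by $2b/V$. Then $\theta^\circ(P^\circ)=2b$, and $\len(P)+\theta^\circ(P)\ge2b$ for routes through selected gates only. Given $\tau\in[0,b]$, charge $\frac{\tau}{2b}\theta^\circ$ on the selected gates and $b$ on all other gates. The route $P^\circ$ costs $\tau$. Any route through selected gates only costs at least
\[
\len(P)+\frac{\tau}{2b}\bigl(2b-\len(P)\bigr)\ge\tau+\len(P)/2 .
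\]
Every remaining route costs at least $\tau+\len(P)$. This proves (b).

\vskip4pt
\noindent{\bf Far Formulas.} Return to the unscaled network, and fix real tolls $\theta$ and a route $P$. Number the gates of $P$ by $0,1,\dots,n+1$, counting the source and the sink, and let $0=k_0<\dots<k_{n+1}=m$ be their positions. If $n=0$, then $\theta(P)=0$ and \eqref{eq:leak} holds. So assume $n\ge1$.

\emph{Step 1: large sets of gates conflict.} Let $I,I'\subseteq\{1,\dots,n\}$ be disjoint sets of at least $r_0$ gates each. We claim that some gate of $I$ conflicts with some gate of $I'$. At least $(1-\delta_0)M$ clauses are covered by both sets. Each variable in these clauses receives a value from $I$ and a value from $I'$. If there were no conflict, all the values that the variable receives from $I\cup I'$ would agree. The resulting assignment would satisfy all these clauses, which is impossible for a far formula.

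\emph{Step 2: a chain of short chords.} Call $(i,j)$ a \emph{chord} if $0<j-i\le4r_0$ and the network has a connector from gate $i$ to gate $j$. Call $i$ \emph{reachable} if there are indices $0=i_0<i_1<\dots<i_v=i$ such that $(i_{u-1},i_u+1)$ is a chord for each $1\le u\le v$. We claim that $n$ is reachable.

If $n\le2r_0$, the chord $(0,n+1)$ suffices. Otherwise, consider the blocks
\[
I_j=\{2r_0(j-1)+1,\dots,2r_0j\},\qquad 2r_0j\le n-1 .
\]
We show by induction that each block contains at least $r_0$ reachable indices. Every $i\in I_1$ is reachable through the chord $(0,i+1)$. Suppose that $I_j$ contains $r_0$ reachable indices and that $I_{j+1}$ contains $r_0$ unreachable ones. Apply Step 1 to the reachable indices of $I_j$ and the successors of the unreachable indices of $I_{j+1}$. It yields a reachable $i'\in I_j$ and an unreachable $i\in I_{j+1}$ such that gates $i'$ and $i+1$ conflict. Since $i+1-i'\le4r_0$, the pair $(i',i+1)$ is a chord. So $i$ is reachable, a contradiction.

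Finally, take a reachable $i'$ in the last block. Then $i'<n$ and $n+1-i'\le4r_0$. Every gate has a connector to the sink, so $(i',n+1)$ is a chord and $n$ is reachable.

\emph{Step 3: short chords add little latency.} Let $(i,j)$ be a chord and put $U=k_j-k_i$. Convexity of $u\log u$ shows that the part of $P$ between gates $i$ and $j$ has latency at least $U\log(U/(j-i))$. The chord has latency at most $U\log U+U$. Taking the chord therefore adds at most $U\log(8r_0)$ to the latency.

\emph{Step 4: two detours.} Take a chain $0=i_0<\dots<i_v=n$ from Step 2. Its $u$th chord skips exactly the gates $i_{u-1}+1,\dots,i_u$, so each of the gates $1,\dots,n$ is skipped by exactly one chord. Chord $u$ ends at the tail of gate $i_u+1$, and chord $u+2$ starts at the head of gate $i_{u+1}\ge i_u+1$. Hence all odd-numbered chords can be taken together, giving a route $P_1$. The even-numbered chords likewise give a route $P_2$.

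Since each gate lies on exactly one of these routes, $\theta(P_1)+\theta(P_2)=\theta(P)$, whatever the signs of the tolls. By Step 3, each of them has latency at most $\len(P)+m\log(8r_0)$. Each costs at least $\kappa$, so
\[
2\kappa\le2\,\len(P)+\theta(P)+2m\log(8r_0).
\]
Equivalently, $\theta(P)\le2\,\exc(P)+2m\log(8r_0)$. After scaling by $2b/V$, the additive term becomes
\[
\frac{8b\log(8r_0)}{h-2}\le\frac{8b(\xi h+4)}{h-2}\le16b\xi\le\eta .
\]
This proves (c). \qed

\section{Proofs for Section \ref{sec:extension}}\label{app:extension}

\begin{proof}[Proof of Proposition \ref{prop:robust}]
In both reductions, $f_0=C_0$ and $f_{\min}=C_*$. Choose $\zeta\in(0,s)$ with $\zeta D\le\epsilon/2$. Then choose $\gamma>0$ with $(2+b/\zeta)\gamma\le\epsilon/2$ and $\omega(2\gamma/s)\le\epsilon$. The claims follow from Lemma \ref{lem:guards}, \eqref{eq:yes} and \eqref{eq:no}.
\end{proof}

We also justify the two consequences stated after the proposition. Add $\lambda x^e$ to each latency. An equilibrium of the new game has gap at most $\lambda\rho^2|\cE|$ in the old game, and its cost changes by at most the same amount. Next, a logit response $q\propto\exp(-c/\lambda)$ minimizes $\la c,q\ra$ minus $\lambda$ times the entropy of $q$. Comparing it with a point mass gives
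\begin{equation}\label{eq:logit}
\la c,q\ra-\min_ac^a\le\lambda\ln|\cA^i| .
\end{equation}
A logit equilibrium thus has gap at most $\lambda\rho|\cE|$. In both cases, an inverse-polynomial $\lambda$ makes the errors smaller than any given constant. For small enough constants, the strict inequality $C_0>rC_*$ preserves the factor $r$.

\begin{proof}[Proof of Proposition \ref{prop:dynamic}]
A convex combination of past cost vectors has the form $\bar t+B\bar\theta$, with $\bar t$ as in Lemma \ref{lem:guards}(ii). The graph has no $\ell$-clique, so $\bar\theta$ does not encode one. Apply that lemma with $\gamma$ as in the preceding proof.
\end{proof}

Entropic mirror descent plays a logit response to the past costs averaged with weights proportional to $\beta_j$, at temperature $1/\sum_{j<k}\beta_j$. The condition stated in Case II therefore follows from \eqref{eq:logit}.

\begin{proof}[Proof of Proposition \ref{prop:atomic}]
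Fix an atomic game with latencies in $\cT$ and $n_0$ players. Choose it to have a pure equilibrium $a_0$ and a profile $a_*$ whose total latencies satisfy $C_0>rC_*$. Pick a rational $s>0$ with $C_0>r(C_*+n_0s)$.

Give player $i$ just two strategies. The first is $a_0^i$ together with a new link of latency $0$ and toll $\theta_0$. The second is $a_*^i$ together with a new untolled link of constant latency $s$. Add the guards of Appendix \ref{app:param}, with $c=s/8$ and with each guard consisting of a fixed number $W\ge C_0/c$ of players.

If $v_1,\dots,v_\ell$ is a clique, take $\theta=\tau(1,v_1,\dots,v_\ell)$ for a large constant $\tau$. The second strategies are then strictly dominant, and no guard player uses a penalty link. Every equilibrium has cost $C_*+n_0s$.

Now suppose that $\theta$ does not encode a clique. If $\theta_0\le s/2$, the first strategies, together with cheapest links for the guards, form an equilibrium of cost at least $C_0$. If $\theta_0>s/2$, all players of some guard strictly prefer their penalty link, as in Lemma \ref{lem:guards}. Pure equilibria exist because the game is a congestion game, and each has cost at least $cW\ge C_0$.

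Thus, whenever a clique exists, every $r$-approximate incentive encodes one. Both claims follow, since the clique problem is NP-hard and obeys the ETH bound used above.
\end{proof}

\end{document}
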